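\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\heis}{\mathfrak{heis}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
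\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Effective Bounds in the Ado--Iwasawa Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Ado--Iwasawa theorem says that a finite-dimensional Lie algebra over any field can be realised by matrices. Its quantitative form asks how large these matrices have to be. For Lie algebras of dimension $n$ in characteristic $p$, Barnes showed that size $p^{n^2-1}$ is enough.

\medskip
We reduce this to $(n+1)^4\max(p,28)^n$, and deduce a bound $n^{O(n)}$ that holds over all fields at once. In the other direction, we construct Lie algebras of dimension $n$, in characteristic close to $\sqrt n$, whose faithful modules all have dimension at least $2^{\sqrt n-3}$. Thus the optimal field-independent bound lies between $\exp(n^{1/2-o(1)})$ and $\exp(n^{1+o(1)})$.

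\medskip
The upper bound comes from inducing a module from a nilpotent subalgebra of a $p$-envelope. The lower bound comes from showing that small modules over $\fsl_N$ are restricted, even when they are not simple.
\end{abstract}

\tableofcontents

\section{Introduction}

Every finite-dimensional Lie algebra has a faithful finite-dimensional module. This was proved by Ado (\cite{Ado}) in characteristic zero and by Iwasawa (\cite{Iwasawa}) in positive characteristic, where Jacobson (\cite{Jacobson}) later gave a short proof.

In this paper, we study how large such a module needs to be when the ground field is arbitrary. The kernel of the adjoint representation is the centre, so the whole difficulty lies in making central elements act nontrivially.

\begin{example}
\label{example-heis}
The \emph{Heisenberg algebra} $\heis_m$ has basis $a_1,\dots,a_m,b_1,\dots,b_m,z$, where $[a_i,b_i]=z$ and all other pairs of basis vectors commute. It has a faithful module of dimension $m+2$, on which $z$ is nilpotent. In characteristic $p$ it also has modules on which $z$ is not nilpotent, but these have dimension at least $p^m$ (Lemma~\ref{lemma-heis}; see also \cite{Szechtman}).

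If $p$ divides $N$, the identity matrix is a central element of $\fsl_N$. Here the situation is reversed: on the standard module, this element is invertible.
\end{example}

\begin{defi}
For a finite-dimensional Lie algebra $\fg$ over a field, $\mu(\fg)$ denotes the least dimension of a faithful $\fg$-module. We write $\mu(n)$ for the supremum of $\mu(\fg)$ over all fields and all Lie algebras $\fg$ of dimension $n$.
\end{defi}

Much of the interest in $\mu(\fg)$ comes from Milnor's question on affine structures (\cite{Milnor}), which Benoist (\cite{Benoist}) answered by finding a nilpotent Lie algebra with $\mu(\fg)>\dim\fg+1$. The published lower bounds that we are aware of are linear in the dimension.

The known upper bounds are much larger. For nilpotent Lie algebras they go back to Birkhoff (\cite{Birkhoff}), and were improved by de Graaf (\cite{deGraaf}) and Burde (\cite{Burde}). Using a construction of Neretin (\cite{Neretin}), Burde--Moens (\cite{BurdeMoens}) showed that $\mu(\fg)=O(2^n)$ for every complex Lie algebra of dimension $n$, and this was refined by Moens (\cite{Moens}). These last arguments depend on the theorems of Lie and Levi, which both fail in positive characteristic. There, the best general bound that we know of is due to Barnes.

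\begin{theorem}[\cite{Barnes}, Theorem 1.1]
A Lie algebra of dimension $n$ over a field of characteristic $p>0$ has a faithful completely reducible module of dimension at most $p^{n^2-1}$.
\end{theorem}

By compactness, the bound over $\mathbb{C}$ also holds over algebraically closed fields whose characteristic is large enough in terms of $n$. This argument does not say how large, and it leaves open what happens for the remaining primes. Our aim is to control all characteristics at once.

\begin{theorem}
\label{theorem-main}
For $n\geq 4$ we have $\mu(n)\leq (n+1)^4\,n^{3n}$, and as $n\to\infty$ we have
\begin{align*}
\mu(n)\geq 2^{(1-o(1))\sqrt n}.
\end{align*}
\end{theorem}

So $\log\mu(n)$ is bounded above and below by positive powers of $n$. We do not determine the exact power, which lies between $1/2$ and $1$.

\subsection{Upper bounds}

The main step towards the upper bound is the following singly exponential estimate. Unlike Barnes, we do not ask for complete reducibility.

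\begin{theorem}
\label{theorem-upper}
Let $\fg$ be a Lie algebra of dimension $n$ over a field of characteristic $p>0$. Then,
\begin{align*}
\mu(\fg)\leq (n+1)^4\max(p,28)^n.
\end{align*}
\end{theorem}

\begin{rem}
Here is an informal account of the proof. The Lie algebra $\fg$ embeds in a Lie algebra $L$ that contains the $p$th powers of its elements, and whose dimension is at most $n^2+n$. Inducing a module from a subalgebra of codimension $r$ in $L$ multiplies its dimension by $p^r$. If we induce from the centre, we get an exponent that is quadratic in $n$.

We will instead induce from a nilpotent subalgebra $H$ with $H+\fg=L$, which has codimension at most $n$. The dimension of $H$ may be large, but its derived algebra lies in $\fg$. We will see that, up to a polynomial factor, $\mu(H)$ is at most exponential in the dimension of the derived algebra.
\end{rem}

The dependence on $p$ is then removed by checking that the characteristic zero construction of (\cite{Neretin}) and (\cite{BurdeMoens}) works as soon as $p>n^3$.

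\subsection{Lower bounds}

For the lower bound, we glue together the two Lie algebras of Example~\ref{example-heis}.

\begin{construction}[The Lie algebras $\fg_N$]
\label{construction-gN}
Let $k$ be a field of characteristic $p>0$ and let $N\geq 3$ be a multiple of $p$. Write $I\in\fsl_N$ for the identity matrix, and set
\begin{align*}
\fg_N:=(\fsl_N\oplus\heis_N)/k\,(I,-z).
\end{align*}
This Lie algebra has dimension $N^2+2N-1$. It contains $\fsl_N$ and $\heis_N$ as commuting subalgebras, and its centre is spanned by $z=I$.
\end{construction}

\begin{theorem}
\label{theorem-lower}
In the situation of Construction~\ref{construction-gN},
\begin{align*}
2^{\min(p,\,N-2)}\leq\mu(\fg_N)\leq\binom{N+p-1}{p}+N^2+3N.
\end{align*}
Additionally, if $N\geq 3p^2$, then $\mu(\fg_N)\geq\frac1p\binom Np$.
\end{theorem}

Taking $N=p$ gives a Lie algebra of dimension $n<(p+1)^2$ with $\mu(\fg_p)\geq 2^{p-2}>2^{\sqrt n-3}$. It is the quotient of a subalgebra of $\fgl_{2p+2}$ by a central line, so killing one central element can increase $\mu$ exponentially. Central products were used to the same effect for permutation groups by Neumann (\cite{Neumann}).

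If we fix $p$ and let $N$ grow, then $\mu(\fg_N)$ has exact order $n^{p/2}$. Hence a polynomial bound over a field of characteristic $p$ would need degree at least $p/2$. Our superpolynomial bound needs $p$ to grow with $n$, and we make no such claim over a fixed field.

The paper is arranged as follows:
\begin{itemize}
\item In Section~\ref{section-prelim} we recall truncated enveloping algebras and some facts about modular representations.
\item In Section~\ref{section-supplements} we construct faithful modules by induction, and prove Theorem~\ref{theorem-upper}.
\item In Section~\ref{section-large} we treat characteristic $p>n^3$.
\item In Section~\ref{section-nonrestricted} we bound the dimension of non-restricted $\fsl_N$-modules from below.
\item In Section~\ref{section-growth} we prove Theorems~\ref{theorem-lower} and~\ref{theorem-main}.
\end{itemize}

\section{Preliminaries}
\label{section-prelim}

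Throughout, $k$ is a field with algebraic closure $\bar k$. Lie algebras and modules are finite-dimensional unless we say otherwise. We write $Z(\fg)$ for the centre of $\fg$ and $U(\fg)$ for its enveloping algebra.

\begin{rem}
\label{rem-centre}
If $Z(\fg)$ acts faithfully on a $\fg$-module $M$, then $M\oplus\fg$ is a faithful $\fg$-module. Hence $\mu(\fg)\leq\dim M+\dim\fg$.
\end{rem}

\subsection{Truncated enveloping algebras}

We will use a weighted form of Birkhoff's construction (\cite{Birkhoff}; see also \cite{BurdeMoens}, \S 3).

\begin{defi}
A \emph{filtration of length $c$} on a Lie algebra $\fh$ is a chain of subspaces
\begin{align*}
\fh=F^1\supseteq F^2\supseteq\cdots
\end{align*}
with $[F^i,F^j]\subseteq F^{i+j}$ and $F^{c+1}=0$. An ordered basis of $\fh$ is \emph{adapted} if it contains a basis of every $F^j$. The \emph{weight} of a basis vector is the largest $j$ such that it lies in $F^j$, and the weight of a monomial in the basis vectors is the sum of the weights of its factors.
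\end{defi}

\begin{lemma}
\label{lemma-truncation}
Let $\fh$ have a filtration of length $c$ and an adapted basis. Then $\fh$ has a faithful module $W$ whose dimension is the number of ordered monomials of weight at most $c$.

Additionally, if a Lie algebra $\mathfrak d$ acts on $\fh$ by derivations preserving the filtration, then $W$ extends to a module over $\mathfrak d\ltimes\fh$.
\end{lemma}

\begin{proof}
Let $J\subseteq U(\fh)$ be the span of the products $x_1\cdots x_m$ with $x_i\in F^{j_i}$ and $\sum j_i>c$. This is a two-sided ideal. Reordering a product of basis vectors only introduces terms of the same or higher weight, so $J$ is spanned by the ordered monomials of weight greater than $c$. By the Poincar\'e--Birkhoff--Witt theorem, the remaining ordered monomials form a basis of $W:=U(\fh)/J$. They include the basis of $\fh$, so $x\mapsto x\cdot 1$ is injective and $W$ is faithful.

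The semidirect product acts on $U(\fh)$, with $\fh$ acting by left multiplication and $\mathfrak d$ by derivations. Both preserve $J$.
\end{proof}

\subsection{Modular representations}

In this subsection, $k$ is algebraically closed of characteristic $p>0$. The next lemma is well known.

\begin{lemma}
\label{lemma-heis}
Let $M$ be a $\heis_m$-module on which $z$ is not nilpotent. Then $\dim M\geq p^m$.
\end{lemma}

\begin{proof}
Passing to an eigenspace, we may assume that $z$ acts by a scalar $\zeta\neq0$. Choose $v\neq0$ with $a_iv=\alpha_iv$ for all $i$. Then $a_i-\alpha_i$ acts on the vectors $f(b_1,\dots,b_m)v$ as $\zeta\,\partial/\partial b_i$. Suppose that $f\neq0$ has degree less than $p$ in each variable, and let $b^\beta$ be a monomial of maximal total degree in $f$. Applying $\prod_i(a_i-\alpha_i)^{\beta_i}$ to $f(b)v$ gives a nonzero multiple of $v$. Hence $f(b)v\neq0$.
\end{proof}

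\begin{defi}
For $x\in\fsl_N$, write $x^{[p]}\in\fsl_N$ for the $p$th power of the matrix $x$. The \emph{$p$-curvature} of a representation $\rho:\fsl_N\to\End(M)$ is the map
\begin{align*}
\xi(x):=\rho(x)^p-\rho(x^{[p]}).
\end{align*}
The module $M$ is \emph{restricted} if $\xi=0$.
\end{defi}

\begin{rem}
\label{rem-standard}
We will need the following standard facts. For the first and the last, see (\cite{SF}).
\begin{enumerate}
\item The map $\xi$ is additive and satisfies $\xi(cx)=c^p\xi(x)$ for $c\in k$. Its values commute with $\rho(\fsl_N)$.
\item Every simple restricted $\fsl_N$-module comes from a representation of the algebraic group $\SL_N$ (\cite{Curtis}; \cite{Jantzen}, II.3.15).
\item For $p>2$, the simple $\fsl_2$-modules of dimension less than $p$ are the $\Sym^m(k^2)$ with $m<p-1$ (\cite{RS}).
\item The usual proof of Lie's theorem applies to modules of dimension less than $p$. In particular, a solvable ideal of a Lie algebra acts by scalars on every simple module of dimension less than $p$.
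\end{enumerate}
\end{rem}

\section{Induction from nilpotent supplements}
\label{section-supplements}

In this section we prove Theorem~\ref{theorem-upper}. We first deal with nilpotent Lie algebras, and then reduce the general case to them.

\subsection{Nilpotent Lie algebras with small derived algebra}

The results of this subsection hold over any field.

\begin{prop}
\label{prop-nilpotent}
Let $H$ be a nilpotent Lie algebra of dimension $m$, and let $V$ be an ideal of dimension $d\geq1$ containing $[H,H]$. Then,
\begin{align*}
\mu(H)\leq\binom{m+2}{2}\,28^d.
\end{align*}
\end{prop}

\begin{proof}
By Engel's theorem there is a complete flag $V=V_0\supset V_1\supset\dots\supset V_d=0$ with $[H,V_i]\subseteq V_{i+1}$. Put $V_i=0$ for $i>d$. For $j\geq1$, set
\begin{align*}
H_j:=\{x\in H : [x,V_i]\subseteq V_{i+j}\text{ for all } i\}.
\end{align*}
Then $H_1=H$ and $[H_i,H_j]\subseteq H_{i+j}$. The quotient $H_j/H_{j+1}$ embeds in
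\begin{align*}
\bigoplus_{i=0}^{d-1}\Hom(V_i/V_{i+1},\,V_{i+j}/V_{i+j+1}),
\end{align*}
so it has dimension at most $d$.

The chain $H_j$ stabilises at the centraliser $H_d$ of $V$, so we have to modify it beyond that point. Let $F^j$ be the span of all iterated brackets of one or more elements $x_1,\dots,x_l$, where
\begin{align*}
x_a\in H_{j_a},\qquad 1\leq j_a\leq d,\qquad j_1+\dots+j_l\geq j.
\end{align*}
By construction, $[F^i,F^j]\subseteq F^{i+j}$. We also have $F^j\subseteq H_j$, with equality for $j\leq d$.

We claim that $F^{3d}=0$. By the Jacobi identity, it is enough to consider brackets of the form $[x_l,[\dots,[x_2,x_1]]]$. If $j_1+\dots+j_l\geq3d$, then $l\geq3$ and $j_3+\dots+j_l\geq d$. Since $[x_2,x_1]\in V_0$, the bracket lies in $V_d=0$.

We may therefore apply Lemma~\ref{lemma-truncation} with $c=3d-1$, and it remains to count monomials. A monomial of weight less than $3d$ has at most two factors of weight at least $d$, and there are at most $\binom{m+2}{2}$ ways to choose these. For each $j<d$ there are at most $d$ basis vectors of weight $j$. Evaluating the generating function at $1/2$, we see that the number of monomials of weight less than $3d$ in these vectors is at most
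\begin{align*}
2^{3d}\prod_{j\geq1}(1-2^{-j})^{-d}.
\end{align*}
Since $\prod_{j\geq1}(1-2^{-j})=0.288\ldots>2/7$, this is at most $28^d$.
\end{proof}

Our supply of nilpotent subalgebras comes from the familiar argument used to construct Cartan subalgebras.

\begin{lemma}
\label{lemma-supplement}
Let $L$ be a Lie algebra and let $K$ be an ideal containing $[L,L]$. Then there is a nilpotent subalgebra $H\subseteq L$ with $H+K=L$.
\end{lemma}

\begin{proof}
Let $H$ be a subalgebra of minimal dimension with $H+K=L$. For $x\in H$, consider the Fitting decomposition $H=H^0\oplus H^1$, where $\ad x$ is nilpotent on $H^0$ and invertible on $H^1$. Then $H^0$ is a subalgebra and $H^1\subseteq[x,H]\subseteq K$. Hence $H^0+K=L$, and $H^0=H$ by minimality. By Engel's theorem, $H$ is nilpotent.
\end{proof}

\subsection{Inducing to a $p$-envelope}

We now fix a Lie algebra $\fg$ of dimension $n$ over a field of characteristic $p>0$. We recall the part of the theory of $p$-envelopes that we need (\cite{SF}, Chapter 2).

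\begin{construction}[$p$-envelope]
\label{construction-envelope}
Let $\hat\fg\subseteq U(\fg)$ be the span of the elements $x^{p^a}$, for $x\in\fg$ and $a\geq0$. This space is infinite-dimensional in general. Since $\ad(x^{p^a})=(\ad x)^{p^a}$ on $U(\fg)$, we have $[\hat\fg,\fg]\subseteq\fg$, and then $[\hat\fg,\hat\fg]\subseteq\fg$ by a second application of the same identity.

Let $C$ be the kernel of $\ad:\hat\fg\to\End(\fg)$. It is central in $U(\fg)$, and $C\cap\fg=Z(\fg)$. Choose a linear complement $C_0$ to $Z(\fg)$ in $C$, and set $L:=\hat\fg/C_0$. This Lie algebra has the following properties:
\begin{enumerate}
\item It contains $\fg$ as an ideal, $[L,L]\subseteq\fg$, and $Z(\fg)$ is central in $L$.
\item $\dim L\leq n^2+n$.
\item For each $x\in\fg$ there is an $x'\in L$ with $\ad x'=(\ad x)^p$ on $L$, namely the image of $x^p$.
\end{enumerate}
\end{construction}

The following uses the same central elements as Jacobson's proof of Iwasawa's theorem. Note that no restrictedness is assumed of $H$ or of $W$.

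\begin{lemma}
\label{lemma-induction}
Let $H\subseteq L$ be a subalgebra of codimension $r$ with $H+\fg=L$, and let $W$ be an $H$-module. Then there is an $L$-module of dimension $p^r\dim W$ that contains $W$ as an $H$-submodule.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_r\in\fg$ spanning a complement to $H$, and a basis $h_1,\dots,h_m$ of $H$. The elements $c_i:=x_i^p-x_i'$ of $U(L)$ are central, and $c_i$ has leading term $x_i^p$. By the Poincar\'e--Birkhoff--Witt theorem, the monomials
\begin{align*}
x^\alpha c^\beta h^\gamma,\qquad 0\leq\alpha_i<p,\quad\beta_i\geq0,\quad\gamma_j\geq0,
\end{align*}
form a basis of $U(L)$. Hence the subalgebra $B$ generated by $H$ and the $c_i$ is $U(H)\otimes k[c_1,\dots,c_r]$, and $U(L)$ is a free right $B$-module on the $p^r$ monomials $x^\alpha$. Make $W$ into a $B$-module by letting each $c_i$ act as zero. Then $U(L)\otimes_BW$ has the required properties.
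\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-upper}]
If $Z(\fg)=0$ the adjoint module is faithful, so assume that $Z(\fg)\neq0$. By Lemma~\ref{lemma-supplement}, there is a nilpotent subalgebra $H\subseteq L$ with $H+\fg=L$. Since $Z(\fg)$ is central in $L$, we may enlarge $H$ so that it contains $Z(\fg)$.

Let $V:=H\cap\fg$ and $d:=\dim V\geq1$. Then $[H,H]\subseteq V$, and $H$ has codimension $n-d$ in $L$. Apply Lemma~\ref{lemma-induction} to the faithful $H$-module given by Proposition~\ref{prop-nilpotent}. We obtain a $\fg$-module on which $Z(\fg)$ acts faithfully, so by Remark~\ref{rem-centre},
\begin{align*}
\mu(\fg)\leq n+\binom{n^2+n+2}{2}\,28^d\,p^{n-d}.
\end{align*}
Both $n$ and the binomial coefficient are at most $(n+1)^4/2$, which gives the stated bound.
\end{proof}

\section{Large characteristic}
\label{section-large}

We will now obtain a bound that does not involve $p$. For the rest of this section, $n\geq4$ and $k$ has characteristic zero or $p>n^3$. We write the proofs for $p>n^3$. They apply unchanged in characteristic zero, where the results that we quote are classical.

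\subsection{Levi decomposition}

We call a Lie algebra \emph{semisimple} if it has no nonzero solvable ideal.

\begin{theorem}[\cite{Strade}]
\label{theorem-Strade}
Over an algebraically closed field of characteristic $p>3$, a semisimple Lie algebra with a faithful module of dimension less than $p-1$ is a direct sum of simple Lie algebras of classical type.
\end{theorem}

Here ``classical type'' includes the exceptional root systems. We only use that each summand contains a copy of $\fsl_2$. Sharper vanishing results than the next one are known (\cite{HerpelStewart}), but in our range the Casimir argument is enough.

\begin{lemma}
\label{lemma-Whitehead}
Let $\fs$ be a semisimple Lie algebra over $\bar k$ and $M$ an $\fs$-module, both of dimension at most $n$.
\begin{enumerate}
\item If $M$ is faithful, the trace form of $M$ is nondegenerate on $\fs$.
\item $H^1(\fs,M)=H^2(\fs,M)=0$.
\end{enumerate}
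\end{lemma}

\begin{proof}
The adjoint module is faithful, so Theorem~\ref{theorem-Strade} applies to $\fs$. Distinct simple summands are orthogonal for any invariant form. For the first part, it is therefore enough to show that the trace form is nonzero on each of them.

Choose a copy of $\fsl_2$ in a given summand, with standard diagonal element $h$. By Remark~\ref{rem-standard}, the composition factors of $M$ over this copy are modules $\Sym^{m_i}(\bar k^2)$, with $\sum(m_i+1)\leq n$. They are not all trivial, because $\fsl_2$ is perfect and acts faithfully. Then $\tr_M(h^2)$ is the image of the integer
\begin{align*}
\sum_i\frac{m_i(m_i+1)(m_i+2)}{3},
\end{align*}
which is positive and at most $n^3/3<p$. This proves the first part.

For the second part, long exact sequences reduce us to the case where $M$ is simple. Suppose that $M$ is nontrivial, and let $\fs'$ be the sum of the simple summands that act nontrivially. The trace form of $M$ is nondegenerate on $\fs'$, and its Casimir element is central in $U(\fs)$. This element has trace $\dim\fs'\neq0$ on $M$, so it acts invertibly on $M$. It acts as zero on the trivial module, and hence $H^*(\fs,M)=0$. In particular, $H^1(\fs,\fs)=0$.

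Finally, $H^1(\fs,\bar k)=0$ since $\fs$ is perfect. The Killing form $\kappa$ is nondegenerate by the first part, so every $2$-cocycle with values in $\bar k$ has the form $\kappa(Dx,y)$ for a derivation $D$. As $D$ is inner, the cocycle is a coboundary.
\end{proof}

\begin{prop}
\label{prop-Levi}
Let $\fg$ be a Lie algebra of dimension $n$ over $k$. There is a decomposition $\fg=\fs\ltimes\fr$ such that
\begin{enumerate}
\item $\fr\otimes\bar k$ is the solvable radical of $\fg\otimes\bar k$, and it acts by scalars on each composition factor of the adjoint module $\fg\otimes\bar k$.
\item $H^1(\fs,M)=0$ for every $\fs$-module $M$ of dimension at most $n$.
\end{enumerate}
\end{prop}

\begin{proof}
First assume that $k=\bar k$. Let $\fr$ be the radical and $\fs=\fg/\fr$. The statement about scalars follows from Remark~\ref{rem-standard}. We lift $\fs$ successively to the quotients of $\fg$ by the terms $\fr^{(i)}$ of the derived series. The obstructions lie in $H^2(\fs,\fr^{(i)}/\fr^{(i+1)})$, which vanishes by Lemma~\ref{lemma-Whitehead}. This gives the decomposition.

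We next describe $\fr$ in terms of the Killing form $\kappa$ of $\fg$. The ideal $[\fg,\fr]$ kills every composition factor of $\fg$, so
\begin{align*}
\kappa(\fr,[\fg,\fg])=\kappa([\fr,\fg],\fg)=0.
\end{align*}
By Lemma~\ref{lemma-Whitehead}, $\kappa$ is nondegenerate on $\fs\subseteq[\fg,\fg]$. Hence $\fr=[\fg,\fg]^\perp$.

For general $k$, this description shows that the radical of $\fg\otimes\bar k$ comes from an ideal $\fr$ of $\fg$. Lie algebra cohomology commutes with field extensions, so the vanishing in Lemma~\ref{lemma-Whitehead} holds for $\fg/\fr$. The lifting argument then works over $k$.
\end{proof}

\subsection{Splitting off semisimple parts}

The next construction is the usual splitting of the radical, which is used for the same purpose in (\cite{Neretin}) and (\cite{BurdeMoens}). We include the details to show that they are valid in our range of characteristics.

\begin{prop}
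\label{prop-large}
Let $\fg$ be a Lie algebra of dimension $n$ over $k$. Then $\mu(\fg)\leq n+4^n$.
\end{prop}

\begin{proof}
Write $\fg=\fs\ltimes\fr$ as in Proposition~\ref{prop-Levi}, and put $\fn:=[\fg,\fr]$. Let $C$ be the centraliser of $\fs$ in $\fr$. Since $\fs$ acts trivially on $\fr/\fn$ and $H^1(\fs,\fn)=0$, we have $C+\fn=\fr$. Applying Lemma~\ref{lemma-supplement} to $C\cap\fn\subseteq C$, we find a nilpotent subalgebra $H\subseteq C$ with $H+\fn=\fr$.

For $x\in H$, let $\sigma(x)$ be the semisimple part of $\ad x\in\End(\fg)$. It is defined over $k$, since irreducible polynomials of degree at most $n$ are separable. Over $\bar k$, we can decompose $\fg$ into generalised weight spaces $\fg_\lambda$ for $H$. The weights are linear, because $H$ acts by scalars on the composition factors of $\fg$. Also, $[\fg_\lambda,\fg_{\lambda'}]\subseteq\fg_{\lambda+\lambda'}$, and $\sigma(x)$ acts on $\fg_\lambda$ by $\lambda(x)$. It follows that $\sigma$ is linear and that $\ft:=\sigma(H)$ is an abelian Lie algebra of derivations of $\fg$. These derivations kill $\fs$, and their images lie in $[H,\fg]\subseteq\fn$.

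Elements of $\fn$ kill the composition factors of $\fg\otimes\bar k$, so $\sigma$ vanishes on $H\cap\fn$. We extend it to $\fr$ by setting $\sigma(\fn)=0$. For $x\in H$ the operator $\sigma(x)$ is a polynomial in $\ad x$. Hence, for every $x\in\fr$, it preserves a composition series of $\fg\otimes\bar k$, and acts on each factor by the same scalar as $x$.

Now consider the subspace
\begin{align*}
\fh:=\{x-\sigma(x) : x\in\fr\}\subseteq\ft\ltimes\fg.
\end{align*}
It contains $\fn$, and $[\ft\ltimes\fg,\fh]\subseteq\fn$, so it is an ideal. The subalgebra $\ft\oplus\fs$ is a complement, so that
\begin{align*}
\ft\ltimes\fg=(\ft\oplus\fs)\ltimes\fh.
\end{align*}
The ideal $\fh$ kills the composition factors of $\fg\otimes\bar k$, and $[\fh,\fh]\subseteq\fg$. Hence $\fh$ is nilpotent. If $x\in Z(\fg)\subseteq\fr$, then all eigenvalues of $\sigma(x)$ vanish, so $\sigma(x)=0$. Thus $Z(\fg)\subseteq\fh$.

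Apply Lemma~\ref{lemma-truncation} to the lower central series of $\fh$. The dimension and the class of $\fh$ are at most $n$, so we get a $(\ft\ltimes\fg)$-module of dimension at most $\binom{2n}{n}\leq4^n$ on which $\fh$ acts faithfully. We conclude by Remark~\ref{rem-centre}.
\end{proof}

\section{Non-restricted modules}
\label{section-nonrestricted}

We turn to lower bounds. In this section, $k$ is algebraically closed of characteristic $p>0$, and $N\geq3$.

Simple modules with nonzero $p$-curvature are known to be large; this is the subject of the Kac--Weisfeiler conjecture, proved by Premet (\cite{Premet}). We also need to handle modules whose $p$-curvature is nonzero but nilpotent, so that it vanishes on every composition factor.

\begin{notation}
We write $E_{ij}$ for the matrix units, and $\varepsilon_i$ for the $i$th coordinate function on the diagonal matrices in $\fsl_N$. Every $\fsl_N$-module $M$ is a direct sum of generalised eigenspaces $M_\lambda$ for the diagonal matrices, and $E_{ij}M_\lambda\subseteq M_{\lambda+\varepsilon_i-\varepsilon_j}$ for $i\neq j$. We call $\lambda$ a \emph{weight} of $M$ if $M_\lambda\neq0$.

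A \emph{twist} of a representation $\rho$ is a representation $x\mapsto\rho(gxg^{-1})$ with $g\in\GL_N(k)$. Twisting preserves dimension and restrictedness.
\end{notation}

\begin{lemma}
\label{lemma-twist}
A non-restricted representation of $\fsl_N$ has a twist $\rho$ with $\rho(E_{12})^p\neq0$.
\end{lemma}

\begin{proof}
The matrices $E_{ij}$ and $E_{ii}-E_{ij}+E_{ji}-E_{jj}$, for $i\neq j$, span $\fsl_N$. Each has rank one and trace zero, so it is conjugate to $E_{12}$. The $p$-curvature is semilinear, so it is nonzero on one of them. Since $E_{12}^{[p]}=0$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lemma-cube}
Let $\rho:\fsl_N\to\End(M)$ be a representation with $\rho(E_{12})^p\neq0$. Put $r:=\min(p,N-2)$ and $J:=\{3,\dots,r+2\}$. Then there is a $\lambda$ such that the $2^r$ functionals
\begin{align*}
\lambda+\sum_{s\in S}(\varepsilon_1-\varepsilon_s),\qquad S\subseteq J,
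\end{align*}
are distinct weights of $M$.
\end{lemma}

\begin{proof}
The matrices $E_{12},\dots,E_{1N}$ commute. For $S\subseteq J$, set
\begin{align*}
u_S:=\rho(E_{12})^{p-|S|}\prod_{s\in S}\rho(E_{1s}).
\end{align*}
For $s\geq3$ and $t\geq2$ we have $[E_{1t},E_{s2}]=\delta_{st}E_{12}$. Therefore,
\begin{align*}
[u_S,\rho(E_{s2})]=u_{S\setminus\{s\}}\qquad\text{for } s\in S.
\end{align*}
Since $u_\emptyset\neq0$, it follows that $u_J\neq0$. Hence $\prod_{s\in J}\rho(E_{1s})$ is nonzero on some $M_\lambda$. Its factors commute, so every subproduct is also nonzero on $M_\lambda$. This shows that all of the given functionals are weights. They are distinct because $(\varepsilon_1-\varepsilon_s)(E_{22}-E_{tt})=\delta_{st}$ for $s,t\in J$.
\end{proof}

\begin{prop}
\label{prop-nonrestricted}
Let $M$ be a non-restricted $\fsl_N$-module. Then $\dim M\geq2^{\min(p,N-2)}$.

Additionally, if $N\geq3p^2$, then $\dim M\geq\frac1p\binom Np$.
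\end{prop}

\begin{proof}
By Lemma~\ref{lemma-twist} we may assume that $\rho(E_{12})^p\neq0$, and the first bound follows from Lemma~\ref{lemma-cube}. Now let $N\geq3p^2$.

Suppose that some composition factor of $M$ is not restricted. By Schur's lemma, its $p$-curvature takes scalar values. After a twist, $E_{12}$ then acts invertibly on this factor. The matrices $E_{1s}$ and $E_{s2}$ for $s\geq3$, together with $E_{12}$, span a copy of $\heis_{N-2}$. By Lemma~\ref{lemma-heis},
\begin{align*}
\dim M\geq p^{N-2}\geq\frac{2^{N-1}}{p}\geq\frac1p\binom Np.
\end{align*}

Suppose instead that all composition factors are restricted. They then come from $\SL_N$ (Remark~\ref{rem-standard}). Hence, using the coordinates $\varepsilon_i$, the weights of $M$ form a subset of $\FF_p^N/\FF_p(1,\dots,1)$ that is stable under the symmetric group.

Take $\lambda$ and $J$ as in Lemma~\ref{lemma-cube}, so that $|J|=p$. Represent $\lambda$ by a vector $(\lambda_1,\dots,\lambda_N)\in\FF_p^N$. Some value $c$ occurs at least $N/p\geq3p$ times among its coordinates. Let $S:=\{s\in J:\lambda_s=c\}$, and consider the vector
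\begin{align*}
\nu:=\lambda+\sum_{s\in S}(\varepsilon_1-\varepsilon_s)\in\FF_p^N,
\end{align*}
which represents a weight of $M$. We have $\nu_s\neq c$ for all $s\in J$. At most $p+1$ coordinates of $\lambda$ were changed, so the number $j$ of coordinates of $\nu$ equal to $c$ satisfies $p\leq j\leq N-p$. The orbit of $\nu$ in $\FF_p^N$ thus has at least $\binom Nj\geq\binom Np$ elements. Each weight is represented by $p$ vectors, so $M$ has at least $\frac1p\binom Np$ weights.
\end{proof}

\section{The growth of $\mu$}
\label{section-growth}

Fix a field $k$ of characteristic $p>0$ and a multiple $N\geq3$ of $p$. We first exhibit a $\fg_N$-module on which the centre acts nontrivially. It will show that, for fixed $p$, the second bound of Proposition~\ref{prop-nonrestricted} has the correct order in $N$.

\begin{construction}[A module with nilpotent centre]
\label{construction-module}
Choose a nonzero vector $v\in k^N$, and define $\theta:\fsl_N\to\Sym^p(k^N)$ by
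\begin{align*}
\theta(y):=v^{p-1}\cdot(yv).
\end{align*}
This is the logarithmic derivative of $v$, multiplied by the invariant element $v^p$. We have
\begin{align*}
x\,\theta(y)=v^{p-1}\cdot(xyv)+(p-1)\,v^{p-2}\cdot(xv)\cdot(yv),
\end{align*}
so $x\,\theta(y)-y\,\theta(x)=\theta([x,y])$. Now let
\begin{align*}
M:=ke\oplus kw_1\oplus\dots\oplus kw_N\oplus\Sym^p(k^N).
\end{align*}
We let $y\in\fsl_N$ act on $\Sym^p(k^N)$ in the usual way, with $ye=\theta(y)$ and $yw_i=0$. We let $\heis_N$ act by
\begin{align*}
b_ie=w_i,\qquad a_iw_i=v^p,\qquad ze=v^p,
\end{align*}
where each of these operators kills all the other summands of $M$.

The two actions commute, because $\fsl_N$ kills $v^p$ and the $w_i$, while $\heis_N$ kills $\Sym^p(k^N)$. The identity matrix acts on $\Sym^p(k^N)$ by $p=0$ and sends $e$ to $v^p$, so it acts in the same way as $z$. Hence $M$ is a $\fg_N$-module on which $z$ is nonzero.
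\end{construction}

\begin{proof}[Proof of Theorem~\ref{theorem-lower}]
The module of Construction~\ref{construction-module} has dimension $\binom{N+p-1}{p}+N+1$. The upper bound follows from Remark~\ref{rem-centre}.

For the lower bounds, let $\rho:\fg_N\to\End(M)$ be faithful. We may extend scalars to $\bar k$. If $M$ is not restricted as an $\fsl_N$-module, both bounds follow from Proposition~\ref{prop-nonrestricted}.

If it is restricted, then $\rho(z)^p=\rho(z)$, since $z=I=I^{[p]}$ in $\fsl_N$. As $\rho(z)\neq0$, this operator is not nilpotent. Applying Lemma~\ref{lemma-heis} to $\heis_N\subseteq\fg_N$ gives $\dim M\geq p^N\geq2^N$, which exceeds both bounds.
\end{proof}

We can now combine the results for all characteristics.

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
Let $\fg$ have dimension $n\geq4$. If the characteristic is zero or greater than $n^3$, then $\mu(\fg)\leq n+4^n$ by Proposition~\ref{prop-large}. Otherwise $\max(p,28)\leq n^3$, and Theorem~\ref{theorem-upper} applies. In both cases, $\mu(\fg)\leq(n+1)^4n^{3n}$.

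For the lower bound, let $n\geq16$ and let $p$ be the largest prime with $(p+1)^2\leq n$. By the prime number theorem, $p=(1-o(1))\sqrt n$. The Lie algebra $\fg_p$ over $\FF_p$ has dimension less than $n$, and adding an abelian summand does not decrease $\mu$. By Theorem~\ref{theorem-lower}, $\mu(n)\geq\mu(\fg_p)\geq2^{p-2}$.
\end{proof}

\end{document}
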